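\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\delay}{\operatorname{delay}}
\newcommand{\one}{\mathbf{1}}

\title{Online Aggregation under General Delay Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an online problem with delay, $n$ requests arrive over time and are served in batches. The algorithm pays for its services and for the time that requests wait. Most known results assume that the delay cost is a sum over requests. Bhore, Paw{\l}owski, and Umboh (2026) studied three more general delay models for TCP Acknowledgment, the simplest problem in the class. They asked what happens in these models for Joint Replenishment, Multi-Level Aggregation, and Set Cover with Delay.

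We show that their results for submodular delay costs extend to the whole class. If the delay cost is a continuous submodular function of the waiting times, then \emph{every} monotone subadditive service cost admits a deterministic $O(\log^2 n/\log\log n)$-competitive algorithm. The ratio is $O(\log n)$ for submodular service costs, and $2D$ for Multi-Level Aggregation on trees of depth $D$. In contrast, both models that charge delay per batch have polynomial lower bounds, already for Joint Replenishment.

We also determine the competitive ratio of TCP Acknowledgment under norms. It is $\Theta(\sqrt{\log n/\log\log n})$ for symmetric norms, where only an $O(\log n)$ upper bound was known, and $\Theta(\sqrt n)$ for monotone norms. Both bounds hold for deterministic and for randomized algorithms.
\end{abstract}

\section{Introduction}

An \emph{online problem with delay} models a server that gains from serving requests together but is charged for keeping them waiting. Requests arrive online. The algorithm splits them into batches $\sigma_1,\dots,\sigma_k$ and serves each batch $\sigma_i$ at a time $t_i$ by which all its requests have arrived. It pays
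\[
  \sum_{i=1}^k g(\sigma_i)\;+\;\text{delay cost},
\]
where the \emph{service cost} $g$ is a monotone subadditive set function.

The simplest case is the \emph{TCP Acknowledgment} problem of Dooly, Goldman, and Scott~\cite{DGS}, in which every service costs $1$. In \emph{Multi-Level Aggregation} (MLA), requests arrive at the nodes of a weighted rooted tree, and a service pays for a subtree that contains the root. Trees with one level give TCP Acknowledgment, and trees with two levels give the \emph{Joint Replenishment Problem} (JRP). Set Cover with Delay and network design with delay arise when $g(\sigma)$ is the cost of a cheapest cover or network for $\sigma$.

\paragraph{Additive Delay Cost.}
In the standard model, each request has its own non-decreasing delay function, and these costs are added. The deterministic competitive ratio is $2$ for TCP Acknowledgment~\cite{DGS} and at most $3$ for JRP~\cite{BKLMS}. For MLA on trees of depth $D$, a sequence of works~\cite{Bienkowski,BFNT,AT19,McMahan} led to the recent $2D$-competitive algorithm of Ahmadian, Chawla, Kumar, Purohit, and Zhang~\cite{ACKPZ}. For general service costs, Carrasco, Pruhs, Stein, and Verschae~\cite{CPSV} proved a tight bound of $\Theta(\log n)$, and Azar and Touitou~\cite{AT20} gave an efficient framework for network design.

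These algorithms for JRP, MLA, and general service costs are \emph{clairvoyant}: they learn the whole delay function of a request when it arrives. This is necessary. Without clairvoyance, the competitive ratio of JRP is $\Omega(\sqrt n)$~\cite{LUX}.

\paragraph{Beyond Additive Delay Cost.}
Many natural objectives are not additive. Examples are the sum of the $k$ longest waiting times, or an $\ell_p$ norm of all waiting times. Bhore, Paw{\l}owski, and Umboh~\cite{BPU} studied such objectives systematically for TCP Acknowledgment, in three models.

In the \emph{batch-oblivious} model, the delay cost is a function $f(d)$ of the vector $d$ of waiting times. They showed that Greedy is $2$-competitive when $f$ is continuous submodular, and deduced an $O(\log n)$ bound for symmetric norms. In the two \emph{batch-aware} models, each batch has a monotone cost $\delay(\sigma_i,t_i)$, and the algorithm pays either the sum or the maximum of these costs. They proved deterministic bounds of $\Theta(\log n)$ for the sum and $2$ for the maximum.

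Their work leaves two main questions. The first is the first open problem that they pose.

\begin{question}\label{q1}
Which of these delay models admit good algorithms for JRP, MLA, Set Cover with Delay, and other service costs?
\end{question}

\begin{question}\label{q2}
What is the competitive ratio of TCP Acknowledgment when the delay cost is a norm? In particular, is it constant for symmetric norms?
\end{question}

\paragraph{Other Related Work.}
Albers and Bals~\cite{AB} studied TCP Acknowledgment with the maximum waiting time as the delay cost. Lu, Ren, Liu, and Tang~\cite{LRLT} and Lu, Ren, and Liu~\cite{LRL} treat one particular batch-aware cost, in which each batch pays its longest waiting time. They obtain optimal constant ratios for trees and for all subadditive service costs. Submodular and symmetric norms in online problems without delay are studied in~\cite{PRS,KMPS}.

\subsection{Our Contributions}

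We answer both questions in the models of~\cite{BPU}, where the delay cost on a set of requests is revealed when those requests arrive.

\paragraph{Submodular Delay Cost.}
Our main result is that no structure in the service cost is needed for a polylogarithmic ratio.

\begin{theorem}\label{thm:general}
For monotone subadditive service costs and continuous submodular delay costs, there is a deterministic $O(\log^2 n/\log\log n)$-competitive algorithm. If the service cost is submodular, there is a deterministic $O(\log n)$-competitive algorithm.
\end{theorem}

This covers Set Cover with Delay and network design with delay, and the second bound covers MLA. The first bound is within a factor $O(\log n/\log\log n)$ of the lower bound for additive delays~\cite{CPSV}. The theorem is information-theoretic: the algorithm optimizes over subsets of the pending requests.

On trees, submodular delays cost nothing beyond the best published bound for additive delays.

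\begin{theorem}\label{thm:mla}
There is a deterministic $2D$-competitive algorithm for MLA on trees of depth $D$ with continuous submodular delay cost. In particular, JRP has a $4$-competitive algorithm.
\end{theorem}

For $D=1$ this is the bound of~\cite{BPU} for continuous submodular costs. For additive delays it is the theorem of~\cite{ACKPZ}, of which we obtain a short new proof.

\paragraph{Norms.}
Our techniques also handle symmetric norms, which need not be submodular.

\begin{corollary}\label{cor:norms}
When the delay cost is a monotone symmetric norm, there is a deterministic $O(\log^2 n)$-competitive algorithm for monotone subadditive service costs, and a deterministic $O(\log n)$-competitive algorithm for submodular service costs.
\end{corollary}

For TCP Acknowledgment we find the exact order of growth. It is neither constant nor logarithmic.

\begin{theorem}\label{thm:sym}
The deterministic and randomized competitive ratios of TCP Acknowledgment with monotone symmetric norms are both $\Theta(\sqrt{\log n/\log\log n})$.
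\end{theorem}

\begin{theorem}\label{thm:norm}
The deterministic and randomized competitive ratios of TCP Acknowledgment with monotone norms are both $\Theta(\sqrt n)$.
\end{theorem}

\paragraph{Batch-Aware Delay Cost.}
The positive results of~\cite{BPU} for the other two models do not survive the step from one level to two.

\begin{theorem}\label{thm:aware}
Every randomized algorithm for JRP has competitive ratio $\Omega(\sqrt n)$ with sum-monotone delay cost and $\Omega(n^{1/3})$ with max-monotone delay cost.
\end{theorem}

The same instances give these bounds for MLA and for Set Cover with Delay.

\subsection{Our Techniques}

\paragraph{Prepaid Waiting Time.}
Under a submodular cost, the price of delaying a request depends on how long the other requests will wait, including requests that have not arrived. We cannot hand a clairvoyant algorithm the delay functions it expects, and a non-clairvoyant algorithm is not competitive.

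We therefore let the algorithm look ahead only by \emph{buying} waiting time at its current marginal price. Submodularity guarantees that the purchased time which the optimal solution also uses has total price at most the optimal delay cost. This is the inequality behind Edmonds' greedy algorithm (see~\cite{Bach}), applied to the capped delay vector of~\cite{BPU}. The work lies in designing algorithms that need no other information about the future.

\paragraph{Arbitrary Service Costs.}
We use the levels and the primary and secondary services of Azar and Touitou~\cite{AT20}. Their algorithm looks ahead by solving a prize-collecting problem whose penalties are the future delays. We cannot afford to learn all these penalties. Instead, we spread a small payment evenly over the requests, serve most of the urgent ones, and repeat with a larger payment per request on the few that remain. Every request that we postpone comes with a lower bound on the optimum.

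\paragraph{Multi-Level Aggregation.}
As in~\cite{BFNT,AT19,McMahan,ACKPZ}, each node in a service invests its own weight in its subtree. Here it buys waiting time for the request whose prepaid time runs out first. The analysis compares these purchases directly with the optimal schedule and needs no dual solution.

\paragraph{Symmetric Norms.}
A symmetric norm is within a logarithmic factor of an explicit ordered norm $F$. Greedy has a one-sided guarantee: the waiting time that it uses \emph{beyond} the optimal solution is paid for by the optimal acknowledgments alone. Running Greedy on $F/\sqrt{\log n}$ balances the two parts of the cost and gives a ratio of $O(\sqrt{\log n})$. Grouping the scales of the norm gains the remaining factor.

\paragraph{Lower Bounds.}
All our lower bounds use one construction. Requests come in rounds, and each round contains a hidden \emph{decoy}. Letting all other requests wait is cheap, but every decoy that waits is expensive. The delay cost reveals a decoy only after its round is over.

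\section{Preliminaries}

\paragraph{Problem Setup.}
Time is discrete, and none of our bounds depends on the length of a time step. Requests are numbered in order of arrival. Request $j$ arrives at the start of step $a_j$, and its waiting time is $d_j=t-a_j$ if it is served in step $t$. The algorithm can evaluate $g$ on the requests that have arrived, and $g(\emptyset)=0$. It does not know $n$. If a service happens to serve more requests than intended, we may treat them as still pending, since this only overestimates the cost.

We fix an optimal solution. It serves request $j$ at time $X_j$, its vector of waiting times is $d^*$, and its service cost is $S^*$. We write $S^*(I)$ for the cost of its services during a time interval $I$. Logarithms are in base $2$, and lower bounds for randomized algorithms use an oblivious adversary.

\paragraph{Batch-Oblivious Delay.}
The delay cost is $f(d)$, where $f:\mathbb R_+^n\to\mathbb R_+$ is continuous and monotone, and $f(0)=0$. As in~\cite{BPU}, the function $f_j(x_1,\dots,x_j)=f(x_1,\dots,x_j,0,\dots,0)$ is revealed when request $j$ arrives. So that every request is eventually served, we assume that $f$ tends to infinity along every coordinate axis.

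The function $f$ is \emph{continuous submodular} if $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$ for all $x,y$. Here $\vee$ and $\wedge$ are the coordinate-wise maximum and minimum. Additive delay costs are continuous submodular. So is $\Top_k(x)$, the sum of the $k$ largest entries of $x$, and so is every nonnegative combination of such functions~\cite{PRS}. These combinations are the \emph{ordered norms}.

\paragraph{Batch-Aware Delay.}
A function $\delay(\sigma,t)$ is non-decreasing in the set $\sigma$ and in the time $t$. Its values on $\sigma$, for all times, are revealed once the requests of $\sigma$ have arrived. The \emph{sum-monotone} delay cost is $\sum_i\delay(\sigma_i,t_i)$, and the \emph{max-monotone} delay cost is $\max_i\delay(\sigma_i,t_i)$.

\paragraph{Prepaid Waiting Time.}
Our algorithms for Theorems~\ref{thm:general}, \ref{thm:mla}, and~\ref{thm:sym} maintain a vector $h\in\mathbb R_+^n$ of prepaid waiting times, initially zero. The \emph{slot} of request $j$ is $s_j=a_j+\lfloor h_j\rfloor$. A request may stay pending after step $t$ only if $s_j>t$. Hence $d\le h$ at the end.

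A \emph{raise} of a pending request $j$ increases $h_j$ up to the next integer, unless the algorithm stops it earlier. The \emph{slot of the raise} is the value of $s_j$ before it, and its \emph{price} is the resulting increase of $f(h)$. By continuity, a raise can be stopped at any intermediate price. The prices of all raises add up to the final value of $f(h)$, which is at least $f(d)$.

A raise of $j$ in slot $s$ is \emph{valid} if $X_j>s$, and \emph{invalid} otherwise. A valid raise leaves $h_j\le d_j^*$.

\begin{lemma}\label{lem:valid}
Let $f$ be monotone and continuous submodular, and let $h$ be the result of any sequence of raises. The total increase of $f$ over the valid raises is at most $f(h\wedge d^*)\le f(d^*)$.
\end{lemma}

\begin{proof}
Suppose that a valid raise changes $x$ to $x'$. Then $(x'\wedge d^*)\vee x=x'$ and $(x'\wedge d^*)\wedge x=x\wedge d^*$. By submodularity,
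\[
  f(x')-f(x)\le f(x'\wedge d^*)-f(x\wedge d^*).
\]
The right-hand side is nonnegative for every raise, valid or not, and its sum over all raises telescopes.
\end{proof}

\section{Submodular Delay Cost}

Throughout this section, $f$ is continuous submodular.

\subsection{Arbitrary Service Costs}

\subsubsection{Algorithm Description}

A request with $g(\{j\})=0$ is served on arrival and then ignored. Every other request starts with \emph{level} $\ell_j=\lceil\log g(\{j\})\rceil$ and is called \emph{fresh}. Each level $\ell\in\mathbb Z$ has a counter $z_\ell$, initially zero. The algorithm has a parameter $\rho\ge2$.

\paragraph{Step $t$.} While some pending request $j$ has $s_j=t$, do the following.
\begin{itemize}
\item If $j$ is fresh, raise it and add the price to $z_{\ell_j}$. If this counter reaches $2^{\ell_j}$, stop the raise and run a \emph{primary} sweep of level $\ell_j$.
\item If $j$ is not fresh, run a \emph{secondary} sweep of level $\ell_j$.
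\end{itemize}

\paragraph{Sweep of level $\ell$.} Reset $z_i$ to zero for all $i\le\ell$. Let $A$ be the set of pending requests of level at most $\ell$. While $A\neq\emptyset$, put $k=|A|$ and do the following.
\begin{enumerate}
\item Raise each request of $A$ until it has received a further total price of $2^\ell/k$. Then sort $A$ by slot, smallest first.
\item Let $P$ be the longest prefix of $A$ that has a subset $Q$ with $g(Q)\le2^\ell$ and $|P\setminus Q|\le k/\rho$. Serve $Q$.
\item \emph{Release} the requests of $A\setminus P$: give them level $\ell+1$ and mark them as not fresh. Replace $A$ by $P\setminus Q$.
\end{enumerate}

\subsubsection{Analysis}

Levels never decrease, and the algorithm has the following property.
\begin{quote}
$(\star)$ After a sweep of level $\ell$, every request that has arrived is either served or has level greater than $\ell$.
\end{quote}
In particular, there are at most $n$ sweeps of each level. A sweep whose value $2^\ell$ is at least the service cost of all $n$ requests releases nothing. Since $f$ is unbounded, it follows that every request is eventually served.

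Let $\Lambda$ be the sum of $2^\ell$ over all sweeps, where $\ell$ is the level of the sweep.

\begin{lemma}\label{lem:cost}
The cost of the algorithm is $O(1+\log_\rho n)\cdot\Lambda$.
\end{lemma}

\begin{proof}
Each iteration of a sweep divides $|A|$ by at least $\rho$, so there are at most $1+\log_\rho n$ iterations. Each one pays $2^\ell$ for raises and at most $2^\ell$ for a service. Every other raise is added to a counter, and that counter is reset by a later sweep. A sweep of level $\ell$ resets counters of total value at most $2^{\ell+1}$.
\end{proof}

\begin{lemma}\label{lem:witness}
Each sweep can be assigned a time interval $I$ and a set $R$ of raises with the following properties.
\begin{enumerate}
\item[(a)] If the sweep has level $\ell$, then $S^*(I)>2^{\ell-1}$, or the valid raises in $R$ have total price at least $2^{\ell-1}/\rho$.
\item[(b)] Sweeps of the same level and the same kind (primary or secondary) have disjoint intervals.
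\item[(c)] The sets $R$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a primary sweep of level $\ell$ at time $t$. Let $t_0$ be the time of the previous sweep of level at least $\ell$, with $t_0=-\infty$ if there is none. Let $I=(t_0,t]$, and let $R$ be the raises added to $z_\ell$ since that sweep. Property (b) holds for these intervals.

The raises in $R$ have total price $2^\ell$ and slots at most $t$. They belong to fresh requests of level $\ell$, which arrived after $t_0$ by $(\star)$. If one of these raises is invalid, then the optimal solution serves its request $j$ during $I$, so $S^*(I)\ge g(\{j\})>2^{\ell-1}$. Otherwise all of them are valid. This proves (a).

Now consider a secondary sweep of level $\ell$ at time $t$, triggered by request $j$. This request was last released by a sweep of level $\ell-1$, which we call the \emph{parent}. Consider the iteration that released it, with its number $k$ and its prefix $P$. Let $B$ consist of $P$ and the next request in the sorted order. Let $R$ be the raises of the requests of $B$ in that iteration, and let $I=[\min_{i\in B}a_i,\,t]$. By the sorting, every raise in $R$ has slot at most $s_j=t$.

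Let $Q^*$ be the requests of $B$ that the optimal solution serves by time $t$. By monotonicity and subadditivity, $g(Q^*)\le S^*(I)$. If $S^*(I)\le 2^{\ell-1}$, then $|B\setminus Q^*|>k/\rho$, because $P$ was the longest feasible prefix. The raises in $R$ of the requests of $B\setminus Q^*$ are valid, and each such request received a price of $2^{\ell-1}/k$. This proves (a).

Finally, consider two secondary sweeps of level $\ell$. By $(\star)$, the request that triggers the later one received level $\ell$ after the earlier one. So the parent of the later sweep comes after the earlier sweep. Again by $(\star)$, all requests handled by this parent arrived in steps after the earlier sweep. This proves (b). It also shows that different secondary sweeps have different parents. Since the sets $R$ of primary sweeps consist of raises made outside sweeps, (c) follows.
\end{proof}

\begin{lemma}\label{lem:Lambda}
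$\Lambda\le O(\log n)\cdot S^*+2\rho f(d^*)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:valid} and property (c), the sweeps that satisfy the second alternative in (a) contribute at most $2\rho f(d^*)$. All other sweeps have $2^\ell<2S^*$. By (b), those of any one level contribute at most $4S^*$. There are $O(\log n)$ levels with $S^*/n<2^\ell<2S^*$. The lower levels have at most $n$ sweeps each, so together they contribute at most $2S^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:cost} and~\ref{lem:Lambda}, the cost of the algorithm is
\begin{equation}\label{eq:general}
  O(1+\log_\rho n)\cdot\bigl(S^*\log n+\rho f(d^*)\bigr).
\end{equation}
Let each sweep use $\rho=\max\{2,\log n'\}$, where $n'$ is the number of requests that have arrived so far. Then every sweep has $O(\log n/\log\log n)$ iterations, and Lemma~\ref{lem:witness} holds with the final value of $\rho$. This gives the first bound.

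Now suppose that $g$ is submodular. We replace the loop in a sweep of level $\ell$ by the following procedure. Let $y_j$ be the price paid for $j\in A$ in this sweep, and call $Q\subseteq A$ \emph{tight} if $y(Q)=g(Q)$. While $y(A)<2^{\ell+1}$ and some request of $A$ lies in no tight set, raise such a request with the smallest slot. Stop the raise if a new set becomes tight or $y(A)$ reaches $2^{\ell+1}$. At the end, serve the union of the tight sets and release the other requests.

We have $y(Q)\le g(Q)$ for all $Q$ throughout, so by submodularity the union of the tight sets is tight. The sweep therefore costs $O(2^\ell)$. If it releases a request, then $y(A)=2^{\ell+1}$, and the slot of that request is at least the slot of every raise in the sweep.

In the proof of Lemma~\ref{lem:witness}, take $B$ to be the whole set $A$ of the parent, and $R$ to be all its raises. The parent has level $\ell-1$, so $y(B)=2^\ell$. If $S^*(I)\le2^{\ell-1}$, then $y(Q^*)\le g(Q^*)\le 2^{\ell-1}$, and the valid raises in $R$ have price at least $2^{\ell-1}$. Hence Lemmas~\ref{lem:witness} and~\ref{lem:Lambda} hold with $\rho=1$, and the cost is
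\begin{equation}\label{eq:subm}
  O\bigl(S^*\log n+f(d^*)\bigr).
\end{equation}
This gives the second bound.
\end{proof}

\subsection{Multi-Level Aggregation}

Each node $v$ has a weight $w_v\ge0$, and $D$ is the largest number of nodes on a path from the root. The \emph{path} of a request joins its node to the root. A service is a subtree containing the root. It costs its total weight and serves all pending requests at its nodes. We say that it \emph{visits} these nodes.

\subsubsection{Algorithm Description}

Each node has a counter $z_v\in[0,w_v]$, initially zero. In each step the algorithm builds a subtree $S$, initially empty, using the following operation.

\paragraph{Advancing a pending request $j$.}
If some node $v\notin S$ on the path of $j$ has $z_v<w_v$, then raise $j$ and deposit the price in $z_v$, stopping if $z_v$ reaches $w_v$. Otherwise, add the path of $j$ to $S$. Each node $v$ that enters $S$ resets $z_v$ to zero and receives a \emph{budget} of $w_v$, and the requests at $v$ stop being pending.

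\paragraph{Step $t$.}
\begin{enumerate}
\item While some pending request has slot $t$, advance it. We call these raises \emph{forced}.
\item While some $u\in S$ has a positive budget and a pending request in its subtree, advance such a request with the smallest slot. If this is a raise, pay for it from the budget of $u$, stopping if the budget runs out.
\item If $S\ne\emptyset$, perform the service $S$. Discard all remaining budgets.
\end{enumerate}

\subsubsection{Analysis}

Every service serves a request, so there are at most $n$ services and the total deposit is bounded. Since $f$ is unbounded, every request is served.

Write $(v,t)$ for a visit of the algorithm to $v$ at time $t$, and call $w_v$ its weight. A raise deposited in $z_v$ is \emph{received} by the next visit to $v$. Each visit receives raises whose total price equals its weight. Hence the service cost equals the total price $f(h)$, and the algorithm pays at most $2f(h)$. Let $\Pi$ be the total price of the forced raises.

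\begin{lemma}\label{lem:depth}
$f(h)\le D\cdot\Pi$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be the total price received by nodes at depth $i$, for $1\le i\le D$. These nodes spend at most $\Pi_i$ from their budgets. Since $S$ is a rooted subtree, a node's budget is deposited only in its proper descendants. Therefore $\Pi_1+\dots+\Pi_i\le\Pi+\Pi_1+\dots+\Pi_{i-1}$, so $\Pi_i\le\Pi$ for every $i$.
\end{proof}

\begin{lemma}\label{lem:forced}
$\Pi\le S^*+f(d^*)$.
\end{lemma}

\begin{proof}
A raise in slot $s$ paid by a visit $(u,t)$ is \emph{far} if the optimal solution visits $u$ during $(t,s]$. All other raises, including the forced ones, are \emph{near}.

If a near invalid raise of $j$ is made at time $t$, then $X_j\le t$. For a forced raise, this holds because its slot is $t$. For a raise in slot $s$ paid by $(u,t)$, we have $X_j\le s$, and the optimal solution visits $u$ at time $X_j$. Since the raise is near, $X_j\notin(t,s]$.

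Call a visit \emph{tainted} if it receives a near invalid raise. Call it \emph{closed} if it spends its entire budget on near raises, and \emph{open} otherwise.

\begin{claim}\label{clm:open}
The open tainted visits have total weight at most $S^*$.
\end{claim}

\begin{proof}
If $(v,t)$ is tainted, then the optimal solution has visited $v$ by time $t$. So it suffices to show that, for any two open tainted visits $(v,t_1)$ and $(v,t_2)$ with $t_1<t_2$, the optimal solution visits $v$ during $(t_1,t_2]$. Suppose that it does not.

The visit $(v,t_2)$ receives a near invalid raise of some request $j$ in the subtree of $v$, made at a time $t'\in(t_1,t_2]$. We have $X_j\le t'$, and hence $X_j\le t_1$. So $j$ arrived by time $t_1$ and was pending throughout step $t_1$. It follows that $(v,t_1)$ spent its whole budget.

Since $(v,t_1)$ is open, it paid for a far raise, say in slot $s_1$. Thus the optimal solution visits $v$ at a time $t^*\in(t_1,s_1]$, and $t^*>t_2$ by our assumption. When this far raise was made, the slot of $j$ was at least $s_1$, because $v$ always advances a request with the smallest slot.

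The raise of $j$ at time $t'$ therefore has a slot $s\ge s_1\ge t^*>t'$. It is not forced, so it is paid by an ancestor $u$ of $v$. The optimal solution visits $u$ at time $t^*\in(t',s]$. Hence this raise is far, a contradiction.
\end{proof}

Let $W_{\rm closed}$ and $W_{\rm open}$ be the total weights of the closed and the open tainted visits. The near raises include the forced raises and all raises paid by closed visits, so their total price is at least $\Pi+W_{\rm closed}$. On the other hand, every near raise is valid or is received by a tainted visit. By Lemma~\ref{lem:valid}, their total price is at most $f(d^*)+W_{\rm closed}+W_{\rm open}$. Hence $\Pi\le f(d^*)+W_{\rm open}$, and Claim~\ref{clm:open} completes the proof.
\end{proof}

By Lemmas~\ref{lem:depth} and~\ref{lem:forced}, the algorithm pays at most $2f(h)\le 2D\cdot\OPT$. This proves Theorem~\ref{thm:mla}.

\section{Norm Delay Costs}

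A norm is \emph{symmetric} if it is invariant under permuting coordinates. All norms below are monotone, and we pad vectors with zeros when needed. We use Ky Fan's dominance theorem (see~\cite{Bhatia}): if $x,y\ge0$ and $\Top_i(x)\le\Top_i(y)$ for all $i$, then $\|x\|\le\|y\|$ for every monotone symmetric norm.

\subsection{An Ordered Norm Revealed Online}

Let $\|\cdot\|$ be symmetric, and let $\varphi(c)$ be the norm of a vector with $c$ ones. The function $\varphi$ is non-decreasing, and by Ky Fan's theorem $\varphi(c)/c$ is non-increasing.

From now on, $c$ ranges over the powers of two. Let $x^\downarrow$ be $x$ sorted in non-increasing order, and let $B_c$ be the set of integers in $(c/2,c]$. Define
\[
  \bar x_c=\frac1c\sum_{c\le i<2c}x^\downarrow_i,\qquad
  u(x)=\sum_c\bar x_c\one_{B_c},\qquad
  F(x)=\sum_c\varphi(c)\,\bar x_c .
\]
The terms with $c$ larger than the number of requests so far vanish. Hence $\|u(x)\|$ and $F(x)$ can be evaluated online. The function $F$ gives the $i$-th largest entry the weight $\varphi(c)/c$, where $c\le i<2c$. These weights are non-increasing, so $F$ is an ordered norm.

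\begin{lemma}\label{lem:F}
For all $x\ge0$ and all $c\le n$,
\[
  \tfrac14\|x\|\le\|u(x)\|\le\|x\|,\qquad \|u(x)\|\le F(x),\qquad \varphi(c)\bar x_c\le\|x\|.
\]
\end{lemma}

\begin{proof}
For $i\in B_c$ we have $u(x)_i=\bar x_c\le x_c^\downarrow\le x_i^\downarrow$. This gives $\|u(x)\|\le\|x\|$ and $\varphi(c)\bar x_c\le\|x\|$. The bound $\|u(x)\|\le F(x)$ is the triangle inequality.

Next, $x^\downarrow_i\le u(x)_{\lceil i/4\rceil}$ for every $i$. For $i\le4$ this holds because $\bar x_1=x_1^\downarrow$. For larger $i$, the condition $\lceil i/4\rceil\in B_c$ implies $i>2c$, and so $x_i^\downarrow\le\bar x_c$. Splitting the entries of $x^\downarrow$ by their index modulo $4$ gives $\|x\|\le4\|u(x)\|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norms}]
By Lemma~\ref{lem:F}, $\|x\|\le 4F(x)\le4(1+\log n)\|x\|$. Run the algorithms of Theorem~\ref{thm:general} with delay cost $F$, using $\rho=2$ in the first one. The bounds \eqref{eq:general} and \eqref{eq:subm} hold against any fixed solution, so they give the two ratios.
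\end{proof}

\subsection{TCP Acknowledgment with Symmetric Norms}

We prove the upper bound of Theorem~\ref{thm:sym}. Suppose first that a bound $N\ge\max\{n,2\}$ is known. Put
\[
  L=1+\lfloor\log N\rfloor,\qquad b=\lceil(\log L)/4\rceil,\qquad r=2^b,\qquad q=\lceil L/b\rceil .
\]
Split the scales $c$ into $q$ \emph{groups} $G=\{K,2K,\dots,Kr/2\}$, where $K=1,r,\dots,r^{q-1}$. Let $u^G(x)=\sum_{c\in G}\bar x_c\one_{B_c}$ and $T_G(x)=\|u^G(x)\|$. Define
\[
  \Psi(x)=\frac1{\sqrt q}\Bigl(\sum_G T_G(x)+\frac{F(x)}{b}\Bigr).
\]
Every term is continuous and monotone and can be evaluated online.

The algorithm is Greedy with delay cost $\Psi$. That is, we run the algorithm of Theorem~\ref{thm:mla} on a single node of weight $1$, with prices measured by $\Psi$. Let $k$ and $k^*$ be the numbers of acknowledgments of the algorithm and of the optimal solution for $\|\cdot\|$. Let $x$ be the final vector $h$, and let $y=x\wedge d^*$.

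The function $\Psi$ need not be submodular. We use only the following two facts.

\begin{lemma}\label{lem:greedy}
We have $k=\Psi(x)$, and the invalid raises have total price at most $k^*$.
\end{lemma}

\begin{proof}
Each acknowledgment receives raises of total price $1$, and all raises are forced. Suppose that an acknowledgment receives an invalid raise of $j$. Then $j$ arrived after the previous acknowledgment, and $X_j$ is no later than the present one. So the optimal solution sends an acknowledgment in this interval. These intervals are disjoint.
\end{proof}

\begin{lemma}\label{lem:acks}
$k\le2\sqrt q\,\|d^*\|+(b+1)k^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:valid}, the valid raises increase $F$ by at most $F(y)$. By Lemma~\ref{lem:greedy}, it follows that $F(x)-F(y)\le b\sqrt q\,k^*$. Since $\bar x_c\ge\bar y_c$, the triangle inequality and Lemma~\ref{lem:F} give
\[
  T_G(x)\le\|y\|+\sum_{c\in G}\varphi(c)(\bar x_c-\bar y_c).
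\]
Lemma~\ref{lem:F} also gives $F(y)\le L\|y\|\le bq\|y\|$. Therefore
\[
  \sqrt q\,\Psi(x)\le 2q\|y\|+(1+1/b)\bigl(F(x)-F(y)\bigr)\le 2q\|d^*\|+(b+1)\sqrt q\,k^*. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:delay}
$\|x\|\le48r\|d^*\|+8\sqrt q\,k^*$.
\end{lemma}

\begin{proof}
Call a group $G$ \emph{bad} if invalid raises account for more than half of $T_G(x)$, and \emph{good} otherwise. By Lemma~\ref{lem:greedy}, $\sum_{G\text{ bad}}T_G(x)\le2\sqrt q\,k^*$. Let $z=\sum_{G\text{ good}}u^G(x)$. We show that $\|z\|\le12r\|y\|$. The lemma then follows from $\|x\|\le4\|u(x)\|$.

Let $m_G$ be the total increase of $\sum_{c\in G}c\,\bar h_c$ over the valid raises. If $K$ is the first scale of $G$, then summing these quantities over $G$ and all earlier groups gives the increase of $\Top_{Kr-1}(h)$. By Lemma~\ref{lem:valid},
\begin{equation}\label{eq:mass}
  \sum_{G'\le G}m_{G'}\le\Top_{Kr}(y).
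\end{equation}

Let $G$ be a good group with $K\le n$. Since $\varphi(c)\le c\,\varphi(K)/K$ for $c\in G$, the valid raises increase $T_G$ by at most $m_G\varphi(K)/K$. Also, $T_G(x)\ge\varphi(\lceil K/2\rceil)\bar x_K\ge\varphi(K)\bar x_K/2$. As $G$ is good, we obtain $\bar x_K\le4m_G/K$. So every entry of $u^G(x)$ is at most $4m_G/K$. This also holds if $K>n$, because then $u^G(x)=0$.

The vector $u(x)$ is non-increasing. Hence $\Top_i(z)$ is the sum of its entries over the first $i$ positions that belong to good groups, or over all such positions if there are fewer. A group has between $Kr/4$ and $Kr/2$ positions. The chosen positions fill some groups completely and at most one group partly.

A completely filled group contributes at most $2rm_G$. The last such group has $Kr\le4i$. By \eqref{eq:mass}, these groups together contribute at most $2r\Top_{4i}(y)\le8r\Top_i(y)$.

A partly filled group with $i'$ chosen positions has $i'\le\min\{i,Kr\}$. By \eqref{eq:mass}, it contributes at most
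\[
  \frac{4i'm_G}{K}\le4r\cdot\frac{i'}{Kr}\Top_{Kr}(y)\le4r\Top_{i}(y).
\]
Thus $\Top_i(z)\le12r\Top_i(y)$ for all $i$, and Ky Fan's theorem gives $\|z\|\le12r\|y\|$.
\end{proof}

Since $d\le x$ and $r\le2L^{1/4}$, Lemmas~\ref{lem:acks} and~\ref{lem:delay} give a competitive ratio of $O(\sqrt q+r+b)=O(\sqrt{L/\log L})$.

To remove the bound $N$, let $N_0=0$ and $N_i=2^{2^i}$ for $i\ge1$. Give the packets with indices in $(N_{i-1},N_i]$ to a separate copy of the algorithm that uses $N=N_i$. The optimum for each copy is at most $\OPT$. By the triangle inequality, the total cost is at most the sum of the costs of the copies. The ratios $O(\sqrt{2^i/i})$ grow geometrically, and the last copy has $N_i\le\max\{4,n^2\}$. This proves the upper bound of Theorem~\ref{thm:sym}.

\subsection{Lower Bounds for Arbitrary Algorithms}\label{sec:lb}

\paragraph{Decoys.}
Fix $m\ge1$ and let $M=m^2$. The input consists of $M$ \emph{blocks} of requests, split into $m$ consecutive \emph{rounds} of $m$ blocks. Let $p(i)$ be the round of block $i$. In each round $p$, one block $\delta_p$ is chosen uniformly and independently as the \emph{decoy}. For $\gamma\in\mathbb R_+^M$, define
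\[
  \Phi(\gamma)=m\cdot\max_{1\le i\le M}\Bigl(2\gamma_i+\sum_{p<p(i)}\gamma_{\delta_p}\Bigr).
\]
Taking $i=\delta_m$ shows that
\begin{equation}\label{eq:decoys}
  \Phi(\gamma)\ge m\sum_{p=1}^m\gamma_{\delta_p}.
\end{equation}

\begin{lemma}\label{lem:hide}
If $\gamma_i\ge2\sum_{i'>i}\gamma_{i'}$, then the maximum defining $\Phi(\gamma)$ is attained at an index at most $i$. In particular, $\Phi(\gamma)$ does not depend on the decoys of round $p(i)$ and later rounds.
\end{lemma}

\begin{proof}
Let $\delta$ be the decoy of round $p(i)$. Let $\beta=\gamma_\delta$ if $\delta\le i$, and $\beta=0$ otherwise. The term of any index larger than $i$ is at most
\[
  \sum_{p<p(i)}\gamma_{\delta_p}+\beta+2\sum_{i'>i}\gamma_{i'}
  \le\sum_{p<p(i)}\gamma_{\delta_p}+2\max\{\beta,\gamma_i\}.
\]
The right-hand side is the term of index $i$, or the term of index $\delta\le i$.
\end{proof}

Suppose that, for each $i$, an event $E_i$ is independent of the decoy of round $p(i)$. Each block is a decoy with probability $1/m$, so
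\begin{equation}\label{eq:expect}
  \mathbb E\Bigl[\#\{i:E_i\text{ fails}\}+m\cdot\#\{p:E_{\delta_p}\text{ holds}\}\Bigr]=m^2 .
\end{equation}

\paragraph{Hard TCP Acknowledgment instances.}
Let $K=m+4$ and $\tau_i=K^{M-i}$. The packets of block $i$ arrive together at time $t_i$, where $t_1=0$ and $t_{i+1}=t_i+\tau_i$. The delay cost is $\Phi(\gamma(d))$, with one of two choices.
\begin{itemize}
\item \emph{Monotone norm.} Each block is one packet, and $\gamma_i(d)=d_i/\tau_i$.
\item \emph{Symmetric norm.} Block $i$ has $n_i=K^{2i}$ packets, and $\gamma_i(d)=\Top_{n_i}(d)/(n_i\tau_i)$.
\end{itemize}
In both cases, the delay cost is a norm of the stated type.

\begin{lemma}\label{lem:lb}
On both instances, every algorithm has expected cost at least $m^2$, and $\OPT\le12m$.
\end{lemma}

\begin{proof}
Let $d$ be supported on the first $i$ blocks. We check that $\gamma(d)$ satisfies the condition of Lemma~\ref{lem:hide}. In the first instance, the later entries of $\gamma(d)$ are zero. In the second, $d$ has at most $2n_i$ nonzero entries, so
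\[
  \gamma_i(d)\ge\frac{\|d\|_1}{2n_i\tau_i},\qquad
  \gamma_{i+s}(d)=\frac{\|d\|_1}{n_i\tau_iK^s}\quad(s\ge1).
\]
The condition follows from $K\ge5$. Thus, before block $i+1$ arrives, the algorithm has no information about the decoy of round $p(i)$.

Let $E_i$ be the event that the algorithm sends no acknowledgment during $[t_i,t_i+\tau_i)$. This event is independent of that decoy. If $E_i$ holds, then all packets of block $i$ wait at least $\tau_i$, so $\gamma_i(d)\ge1$. By \eqref{eq:decoys} and \eqref{eq:expect}, the expected cost is at least $m^2$.

Now consider the solution that acknowledges at the arrival of each decoy and at time $t_M$. The decoys do not wait, and any other block $j$ waits at most $2\tau_j$. In the first instance, the delay cost is at most $4m$.

In the second instance, a non-decoy block $j$ contributes at most $2K^{-|i-j|}$ to $\gamma_i$. So $\gamma_i\le3$ for every $i$, and $\gamma_i\le4/(K-1)\le4/m$ if $i$ is a decoy. The delay cost is therefore at most $10m$. The solution sends at most $m+1$ acknowledgments.
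\end{proof}

By averaging, every randomized algorithm has ratio at least $m/12$ for some choice of the decoys. The first instance has $n=m^2$. The second has $n\le2K^{2M}$, so $m=\Omega(\sqrt{\log n/\log\log n})$. This proves the lower bounds of Theorems~\ref{thm:sym} and~\ref{thm:norm}.

\subsection{TCP Acknowledgment with Monotone Norms}

It remains to prove the upper bound of Theorem~\ref{thm:norm}. The algorithm runs in stages $i=0,1,2,\dots$. In stage $i$, it first acknowledges immediately in each of the next $4^i$ steps in which packets arrive. It then sends $2^i$ \emph{lazy} acknowledgments. A lazy acknowledgment is sent when waiting one more step would make the norm of the waiting times of the pending packets exceed $2^i$.

By the triangle inequality, stage $i$ costs at most $4^i+2^i(1+2^i)\le3\cdot4^i$.

Suppose that stage $i$ is completed. Then $n\ge4^i$. For each lazy batch, either the optimal solution acknowledges between the first arrival in the batch and our acknowledgment, or its delay cost exceeds $2^i$. Hence $\OPT\ge2^i$.

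If stage $i$ is the last completed stage, the total cost is at most $16\cdot4^i\le16\sqrt n\cdot\OPT$. If no stage is completed, the cost is at most $3$. This completes the proof of Theorem~\ref{thm:norm}.

\section{Batch-Aware Delay Costs}

We prove Theorem~\ref{thm:aware}. The tree has a root of weight $1$ and a separate leaf of weight $0$ for each request. So any set of pending requests can be served at cost $1$. This is also an instance of Set Cover with Delay in which every subset is available at unit cost.

We use the blocks and decoys of Section~\ref{sec:lb}, and block $i$ arrives at time $i$. Let $E_i$ be the event that no request of block $i$ is served at time $i$. The number of services is at least $\#\{i:E_i\text{ fails}\}$.

\paragraph{Sum-Monotone Delay.}
Each block is one request, so $n=m^2$. Let $\delay(\sigma,t)=\Phi(\one_W)$, where $W$ is the set of requests of $\sigma$ that arrived before time $t$. This function is monotone. By Lemma~\ref{lem:hide}, the event $E_i$ is independent of the decoy of round $p(i)$.

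By \eqref{eq:decoys}, the algorithm pays at least $m$ for each decoy that waits. By \eqref{eq:expect}, its expected cost is at least $m^2$. Serving each decoy alone on arrival, and all other requests together at the end, costs at most $m+1+2m\le4m$. The competitive ratio is therefore at least $m/4=\Omega(\sqrt n)$.

\paragraph{Max-Monotone Delay.}
Each block has $m$ requests, one of each of $m$ colors, so $n=m^3$. Call a set of requests \emph{consistent} if all its requests have the same color, and it does not contain a request of a decoy together with a request of a later round. Let $\delay(\sigma,t)=0$ if $\sigma$ is consistent or all its requests arrived at time $t$. Otherwise, let $\delay(\sigma,t)=m^2$.

This function is monotone. On the first $i$ blocks, it depends only on the decoys of the rounds before $p(i)$. So $E_i$ is again independent of the decoy of round $p(i)$.

Serving each decoy on arrival, and the other requests in $m$ consistent batches at the end, costs at most $2m$.

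Suppose that the algorithm has zero delay cost. Then no two requests that belong to decoys and have waited can share a batch. So the number of services is at least $m\cdot\#\{p:E_{\delta_p}\text{ holds}\}$. The cost is then at least half of the quantity inside the expectation in \eqref{eq:expect}. The same is true if the delay cost is $m^2$, because that quantity never exceeds $2m^2$.

The expected cost is therefore at least $m^2/2$, and the competitive ratio is at least $m/4=\Omega(n^{1/3})$. This completes the proof of Theorem~\ref{thm:aware}.

\section{Conclusion}

The three delay models of~\cite{BPU} behave very differently once the service cost has any structure. Continuous submodular delays and symmetric norms admit polylogarithmic ratios for every monotone subadditive service cost. Batch-aware delays are polynomially hard on trees with two levels. For TCP Acknowledgment, the competitive ratio grows from $2$ for submodular costs to $\Theta(\sqrt{\log n/\log\log n})$ for symmetric norms and $\Theta(\sqrt n)$ for monotone norms.

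Several problems remain open. First, for general service costs and submodular delays, we leave a gap between $\Omega(\log n)$ and $O(\log^2n/\log\log n)$. Second, we do not improve the dependence on $D$ for MLA, and we do not settle whether a constant ratio is possible, even for additive delays. Third, we do not know whether the bound of Theorem~\ref{thm:sym} extends to JRP. Finally, our lower bounds use the fact that the delay cost is revealed online. It would be interesting to determine the ratios when the norm is known in advance.

\end{document}
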